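# Generating Convex Borel Sets: On the Level-by-Level Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Preiss, answering a question of Klee, states that every convex Borel subset of $\mathbb R^n$ arises from closed convex sets by iterating increasing unions and decreasing intersections. The *level-by-level problem* asks whether the number of iterations, the *convex rank*, is controlled by the Borel class of the set.

In this paper, we solve the problem in every dimension. We prove that convex $G_\delta$ subsets of $\mathbb R^3$ have arbitrarily large countable convex rank, even if all countable unions with a convex value are admitted. Both parameters are optimal, since convex $F_\sigma$ sets have rank at most two and, in the plane, the convex and Borel ranks differ by at most one. We then show that the failure extends to finite convex functions. On a fixed five-dimensional convex body, there are $\{0,1\}$-valued convex functions of Baire class two that require arbitrarily many iterated pointwise limits of continuous convex functions. Class two is again optimal.

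## 1. Introduction

A convex Borel set is built from closed sets by countable operations, but the intermediate sets need not be convex. Klee [7] asked whether convexity can be kept throughout. He called a set *convexly generated* if it belongs to the smallest family that contains the closed convex sets and is closed under increasing unions and decreasing intersections of sequences. Klee settled the planar case, Rogers [11] analysed the general one, and Larman [8] settled $\mathbb R^3$. Finally, Preiss [10] proved that *every convex Borel subset of $\mathbb R^n$ is convexly generated*.

A convex Borel set thus has two ranks: its *Borel rank*, and its *convex rank*, which counts the steps of a shortest convex generation. The second is at least the first. Preiss's proof is a separation argument for analytic sets and yields no bound in the other direction. Whether his theorem holds level by level is the quantitative form of Klee's problem (cf. [6, §28.D]). To our knowledge, this has remained open for every $n\ge3$, even in the weak form that asks for any bound on the convex rank in terms of the Borel rank.

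As our main result, we show that there is no such bound. For every countable ordinal $\xi$, some convex $G_\delta$ subset of $\mathbb R^3$ has convex rank at least $\xi$. The set is disjoint from a certain circle, and every convexly generated set separating it from that circle also has rank at least $\xi$. Ranks remain unbounded if one allows all countable unions that happen to be convex. Together with two upper bounds, this gives a complete classification: the convex sets of a Borel class have bounded convex rank in $\mathbb R^n$ exactly when $n\le2$ or the class consists of $F_\sigma$ sets.

These examples meet certain lines in single points whose position is hard to compute. That mechanism is unavailable for finite convex functions, whose restriction to an open segment is determined by countably many values. We show that a level-by-level theorem fails for functions as well, by a second construction based on points and lines in the plane.

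Both constructions start from a Borel set $B$ of high rank. To each point we attach a *certificate*, which lists the truth values of all the sets used to build $B$. Correctness of a certificate is a conjunction of local conditions, and this keeps our examples simple. Convexity then forces any generation of the example to decide $B$ without access to the certificates.

*Related works.* The closest result we know is due to Holický and Keleti [4]. They found convex $G_\delta$ sets in $\mathbb R^4$ whose sets of extreme points have arbitrarily high Borel class, and showed that this cannot happen in $\mathbb R^3$. Convex rank is a different invariant, and it becomes unbounded one dimension earlier. Gregoriades [3] gave a constructive and uniform version of Preiss's separation theorem. For Dyck's parallel theorem on monotone subsets of the Cantor space, the level-by-level statement holds at the first two levels (Cenzer [1]) and fails in general (Dougherty [2]). Convex functions of the first Baire class were studied by Saint Raymond [12]. In infinite dimension, Talagrand [13] constructed a function of Baire class two that satisfies the barycentric formula and lies in no affine Baire class. Certificates are a form of the classical representation of Borel sets as injective projections of $G_\delta$ sets; see [9] for a recent treatment through circuits.

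*Outline.* Section 2 defines the convex hierarchy and the certificates. Section 3 proves the lower bounds in $\mathbb R^3$, and Section 4 gives the planar bound and the classification. Section 5 treats convex functions. Appendix A collects notation and standard facts, and Appendix B contains two deferred proofs.

## 2. The Convex Hierarchy

We first define the convex classes and record their closure properties (Subsection 2.1). We then introduce the coding shared by all our lower bounds (Subsection 2.2).

### 2.1 Classes and ranks

**Definition 2.1 (Convex Classes).** In $\mathbb R^n$, let $\mathbf{C\Sigma}_1$ and $\mathbf{C\Pi}_1$ be the classes of open and of closed convex sets. For $1<\xi<\omega_1$:

- $\mathbf{C\Sigma}_\xi$ consists of the unions of increasing sequences from $\bigcup_{\eta<\xi}\mathbf{C\Pi}_\eta$;
- $\mathbf{C\Pi}_\xi$ consists of the intersections of decreasing sequences from $\bigcup_{\eta<\xi}\mathbf{C\Sigma}_\eta$.

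The *convex rank* $\mathrm{cr}(C)$ is the least $\xi$ with $C\in\mathbf{C\Sigma}_\xi\cup\mathbf{C\Pi}_\xi$. The *Borel rank* $\mathrm{br}(C)$ is the least $\xi\ge1$ with $C\in\mathbf\Sigma^0_\xi\cup\mathbf\Pi^0_\xi$.

By Preiss's theorem, every convex Borel set has a convex rank, and clearly $\mathrm{br}(C)\le\mathrm{cr}(C)$. For instance, an open disc together with any Borel subset of its boundary is convex, so large convex ranks occur already in the plane. The issue is whether they can occur with small Borel rank.

**Lemma 2.2 (Closure).**

1. The convex hull of an $F_\sigma$ set is $F_\sigma$. Every convex $F_\sigma$ set is an increasing union of compact convex sets, and so lies in $\mathbf{C\Sigma}_2$.
2. If $\eta<\xi$, then $\mathbf{C\Sigma}_\eta\cup\mathbf{C\Pi}_\eta\subseteq\mathbf{C\Sigma}_\xi\cap\mathbf{C\Pi}_\xi$.
3. Each class is closed under finite intersections and preimages by affine maps. Each $\mathbf{C\Pi}_\xi$ is closed under countable intersections.

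*Proof.* For Item 1, write the set as an increasing union of compact sets and take their convex hulls, which are compact.

For Item 2, constant sequences give $\mathbf{C\Sigma}_\eta\subseteq\mathbf{C\Pi}_\xi$ and $\mathbf{C\Pi}_\eta\subseteq\mathbf{C\Sigma}_\xi$. The other two inclusions hold by definition when $\eta>1$. For $\eta=1$, use Item 1 and the fact that a closed convex set is the intersection of its open $1/k$-neighbourhoods.

The first claim of Item 3 follows by induction, operating on sequences term by term. For the second, when $\xi>1$, list all the terms of the given intersections in one sequence and pass to its finite partial intersections. ∎

All our upper bounds for sets come from the next lemma.

**Lemma 2.3 (Transfer).** Let $\Phi$ send the subsets of a Polish space to convex subsets of $\mathbb R^n$ and commute with unions and intersections of sequences. Suppose that $\Phi$ maps $\mathbf\Pi^0_3$ into $\mathbf{C\Pi}_3$. Then, for all $\xi\ge3$, it maps $\mathbf\Sigma^0_\xi$ into $\mathbf{C\Sigma}_{1+\xi}$ and $\mathbf\Pi^0_\xi$ into $\mathbf{C\Pi}_{1+\xi}$.

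*Proof.* Note that $\Phi$ is monotone. The case $\xi=3$ holds because a $\mathbf\Sigma^0_3$ set is an increasing union of $\mathbf\Pi^0_3$ sets. For $\xi>3$, a $\mathbf\Sigma^0_\xi$ set is an increasing union of sets in classes $\mathbf\Pi^0_{\eta_k}$ with $3\le\eta_k<\xi$. By induction, their images lie in $\mathbf{C\Pi}_{1+\eta_k}$, and $1+\eta_k<1+\xi$. The argument for $\mathbf\Pi^0_\xi$ is dual. ∎

### 2.2 Certificates

For $x\in2^{\mathbb N}$, write $\pi(x)=(x_{3i+1})_{i\in\mathbb N}$.

**Lemma 2.4 (Certificates).** Let $A_0,A_1,\ldots\subseteq2^{\mathbb N}$ have Borel rank at most $\xi$. There is a $\mathbf\Sigma^0_{\xi+1}$-measurable map $w:2^{\mathbb N}\to2^{\mathbb N}$, with $G_\delta$ range and $G_\delta$ graph, such that for all $\theta$ and $i$,
$$\pi(w(\theta))=\theta\qquad\text{and}\qquad w(\theta)_{3i}=1\iff\theta\in A_i.$$

*Proof.* In this proof, clopen sets have rank $0$. Every other Borel set is a countable union or intersection of sets of smaller rank. Hence there is a sequence $(B_j)$ of sets of rank at most $\xi$ such that:

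- $B_{3i}=A_i$ and $B_{3i+1}=\{\theta:\theta_i=1\}$;
- each non-clopen $B_j$ is the union or the intersection of a family $\{B_l:l\in J_j\}$ of sets of smaller rank.

Let $w(\theta)_j=\chi_{B_j}(\theta)$. This map is $\mathbf\Sigma^0_{\xi+1}$-measurable. By induction on ranks, $x=w(\pi(x))$ holds if and only if, for every $j$,
$$x_j=\chi_{B_j}(\pi(x)),\qquad x_j=\max_{l\in J_j}x_l,\qquad\text{or}\qquad x_j=\min_{l\in J_j}x_l,$$
according as $B_j$ is clopen, a union, or an intersection. Each of these conditions defines the union of an open and a closed set. So the range of $w$ is $G_\delta$. The graph is $\{(\theta,x):x\in\operatorname{ran}w,\ \pi(x)=\theta\}$, which is $G_\delta$ too. ∎

Intuitively, $w(\theta)$ is easy to verify, although computing it from $\theta$ is as hard as deciding the sets $A_i$.

## 3. Unboundedness in Dimension Three

In this section, we write certificates as heights on the surface of a cylinder. Subsection 3.1 shows that a convex generation can be projected to the base of the cylinder without loss of level. Subsection 3.2 derives the main theorem, and Subsection 3.3 extends it to non-monotone unions.

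### 3.1 Cylinders and tracking sets

Let $D$ be the open unit disc, and fix a topological embedding $\gamma:2^{\mathbb N}\to\partial D$. For $A\subseteq2^{\mathbb N}\times[0,1]$ and $E\subseteq\mathbb R^3$, put
$$\mathrm{cyl}(A)=(D\times[0,1])\cup\{(\gamma(\theta),t):(\theta,t)\in A\},\qquad E_\theta=\{t\in[0,1]:(\gamma(\theta),t)\in E\}.$$
A segment in the closed cylinder either is vertical or has its relative interior in $D\times[0,1]$. Thus $\mathrm{cyl}(A)$ is convex whenever all vertical sections of $A$ are convex. Moreover, $\mathrm{cyl}$ preserves the classes $F_\sigma$ and $G_\delta$ and commutes with unions and intersections.

Let $\iota(x)=\sum_i2x_i3^{-i-1}$ be the ternary embedding of $2^{\mathbb N}$ in $[0,1]$. For $w$ as in Lemma 2.4, set
$$f_w=\iota\circ w,\qquad C_w=\mathrm{cyl}(\operatorname{graph}f_w).$$
Then $C_w$ is a bounded convex $G_\delta$ set, and $(C_w)_\theta=\{f_w(\theta)\}$ for all $\theta$.

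**Definition 3.1 (Tracking).** A set $S\subseteq2^{\mathbb N}$ *tracks* a convex set $E\subseteq\mathbb R^3$ if, for all $\theta$:

- (a) $E_\theta\cap(\frac12,1]\ne\emptyset$ implies $\theta\in S$;
- (b) $\emptyset\ne E_\theta\subseteq[0,\frac12)$ implies $\theta\notin S$.

Intuitively, $S$ tells on which side of $\frac12$ a section lies. Nothing is required of empty sections, and this freedom lets tracking pass through intersections.

**Lemma 3.2 (Tracking Complexity).** Every set in $\mathbf{C\Pi}_\xi$ is tracked by a $\mathbf\Pi^0_\xi$ set. Every set in $\mathbf{C\Sigma}_\xi$ is tracked by a $\mathbf\Pi^0_{\xi+1}$ set.

*Proof.* We use induction on $\xi$. A closed convex set $E$ is tracked by $\{\theta:E_\theta\cap[\frac12,1]\neq\emptyset\}$, which is closed by compactness. An open one is tracked by the open set $\{\theta:E_\theta\cap(\frac12,1]\ne\emptyset\}$. Now let $\xi>1$.

*[Intersections.]* Let $E=\bigcap_kE^k$ with $E^k\in\mathbf{C\Sigma}_{\eta_k}$ and $\eta_k<\xi$. Let $S_k\in\mathbf\Pi^0_{\eta_k+1}$ track $E^k$, and put $S=\bigcap_kS_k\in\mathbf\Pi^0_\xi$. Condition (a) is immediate. If $\emptyset\ne E_\theta\subseteq[0,\frac12)$, then $\frac12\notin E^k_\theta$ for some $k$. Since $E^k_\theta$ is an interval containing a point below $\frac12$, it is a non-empty subset of $[0,\frac12)$. Hence $\theta\notin S_k$, which proves (b).

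*[Unions.]* Let $E$ be the increasing union of sets $E^k\in\mathbf{C\Pi}_{\eta_k}$ with $\eta_k<\xi$, and let $S_k\in\mathbf\Pi^0_{\eta_k}$ track $E^k$. If the premise of (a), or of (b), holds for $E$ at $\theta$, then it holds for all but finitely many $E^k$. Therefore $\bigcap_j\bigcup_{k\ge j}S_k\in\mathbf\Pi^0_{\xi+1}$ tracks $E$. ∎

### 3.2 The lower bound

Let $O$ be the circle $\partial D\times\{\frac12\}$.

**Theorem 3.3 (Unbounded Convex Rank).** For every $2\le\xi<\omega_1$, there is a bounded convex $G_\delta$ set $C\subseteq\mathbb R^3$, disjoint from $O$, such that:

1. no member of $\mathbf{C\Pi}_\xi$ contains $C$ and misses $O$; in particular, $\mathrm{cr}(C)\ge\xi$;
2. $C\in\mathbf{C\Pi}_{1+\xi+1}$.

*Proof.* Choose $B\in\mathbf\Sigma^0_\xi\setminus\mathbf\Pi^0_\xi$ in $2^{\mathbb N}$, and apply Lemma 2.4 with $A_i=B$ for all $i$. Let $f=f_w$ and $C=C_w$. We have $f\ge\frac23$ on $B$ and $f\le\frac13$ outside $B$. In particular, $C$ misses $O$.

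*[Item 1.]* Suppose that $E\in\mathbf{C\Pi}_\xi$ contains $C$ and misses $O$. By Lemma 3.2, some $S\in\mathbf\Pi^0_\xi$ tracks $E$. Each $E_\theta$ is an interval containing $f(\theta)$ but not $\frac12$. So (a) gives $B\subseteq S$ and (b) gives $S\subseteq B$. This contradicts the choice of $B$.

*[Item 2.]* For rational $q\in[0,1]$ and $A\subseteq2^{\mathbb N}$, define the convex sets
$$\Phi_q(A)=\mathrm{cyl}\big((2^{\mathbb N}\times[0,q])\cup(A\times[0,1])\big),\qquad \Psi_q(A)=\mathrm{cyl}\big((2^{\mathbb N}\times[q,1])\cup(A\times[0,1])\big).$$
Both maps commute with unions and intersections of sequences. They send $F_\sigma$ sets into $\mathbf{C\Sigma}_2$, by Lemma 2.2, and hence send $\mathbf\Pi^0_3$ into $\mathbf{C\Pi}_3$. The sets $\{f\ge q\}$ and $\{f\le q\}$ are in $\mathbf\Pi^0_{\xi+1}$, and
$$C=\bigcap_q\big(\Phi_q(\{f\ge q\})\cap\Psi_q(\{f\le q\})\big).$$
Lemmas 2.3 and 2.2 now give the claim. ∎

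For infinite $\xi$, the theorem yields a $G_\delta$ set in $\mathbf{C\Pi}_{\xi+1}\setminus\mathbf{C\Pi}_\xi$.

### 3.3 Arbitrary convex unions

Tracking relies on the unions being increasing. We now show that the phenomenon itself does not.

**Definition 3.4 (Liberal Classes).** Let $\mathbf L_1$ be the class of convex sets that are open or closed. For $\xi>1$, let $\mathbf L_\xi$ be the class of convex sets that are countable unions or countable intersections of members of $\bigcup_{\eta<\xi}\mathbf L_\eta$.

Members of $\mathbf L_\xi$ have Borel rank at most $\xi$. We write $\mathcal B_\xi$ for the $\xi$-th Baire class.

**Lemma 3.5 (Singleton Sections).** For every $E\subseteq\mathbb R^3$ in $\mathbf L_\xi$, there is a countable family $\mathcal G\subseteq\mathcal B_{\xi+1}$ of functions $2^{\mathbb N}\to[0,1]$ such that $E_\theta=\{t\}$ implies $t=g(\theta)$ for some $g\in\mathcal G$.

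*Proof.* We use induction on $\xi$. An open set has no singleton sections. For a closed set, use the lower semicontinuous function $\theta\mapsto\min(E_\theta\cup\{1\})$.

If $E=\bigcup_kE^k$ and $E_\theta=\{t\}$, then some $E^k_\theta$ equals $\{t\}$. So the union of the families for the sets $E^k$ suffices.

If $E=\bigcap_kE^k$ with $E^k\in\mathbf L_{\eta_k}$ and $\eta_k<\xi$, add to that union the function
$$g=\sup_kl_k,\qquad\text{where } l_k(\theta)=\inf\big((E^k_\theta\cap\mathbb Q)\cup\{1\}\big).$$
Each $l_k$ is a decreasing limit of functions in $\mathcal B_{\eta_k}$. Hence $l_k\in\mathcal B_\xi$ and $g\in\mathcal B_{\xi+1}$. Suppose that $E_\theta=\{t\}$ and that no $E^k_\theta$ is a singleton. Then $l_k(\theta)=\inf E^k_\theta\le t$ for all $k$. Any number strictly between $g(\theta)$ and $t$ would belong to every $E^k_\theta$. Thus $g(\theta)=t$. ∎

**Theorem 3.6 (Unbounded Liberal Rank).** For every $1\le\xi<\omega_1$, some bounded convex $G_\delta$ subset of $\mathbb R^3$ is not in $\mathbf L_\xi$.

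*Proof.* Let $U\subseteq2^{\mathbb N}\times2^{\mathbb N}$ be a universal $\mathbf\Sigma^0_{\xi+2}$ set, with sections $U_c$. Fix a homeomorphism $\theta\mapsto(\theta^k)_k$ of $2^{\mathbb N}$ onto $(2^{\mathbb N})^{\mathbb N}$. Apply Lemma 2.4 to the sets $A_k=\{\theta:\theta\notin U_{\theta^k}\}$.

Suppose that $C_w\in\mathbf L_\xi$, and enumerate the family given by Lemma 3.5 as $(g_k)$. Choose open sets $V_k\subseteq[0,1]$ such that $\iota(x)\in V_k$ if and only if $x_{3k}=1$. Each $g_k^{-1}(V_k)$ is $\mathbf\Sigma^0_{\xi+2}$. So there is a single $\theta$ with $U_{\theta^k}=g_k^{-1}(V_k)$ for all $k$. Take $k$ with $f_w(\theta)=g_k(\theta)$. Then
$$\theta\in A_k\iff f_w(\theta)\in V_k\iff\theta\in U_{\theta^k}\iff\theta\notin A_k,$$
a contradiction. ∎

## 4. Bounded Fragments

We now show that neither the dimension nor the Borel class in Theorem 3.3 can be lowered. The class is covered by Lemma 2.2(1). The planar case goes back to Klee [7], and we include a proof to obtain the bound in our indexing.

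**Theorem 4.1 (Planar Bound).** Every convex Borel set $C\subseteq\mathbb R^2$ satisfies $\mathrm{br}(C)\le\mathrm{cr}(C)\le1+\mathrm{br}(C)$.

*Proof.* If $\mathrm{br}(C)=1$, there is nothing to prove. If $C$ has empty interior, it is an interval, hence $F_\sigma$, and Lemma 2.2 applies. Otherwise, let $K$ be the closure of $C$, so that $\operatorname{int}K\subseteq C$. Call the one-dimensional faces of $K$ its *edges*. They are countably many, since their relative interiors are disjoint open subsets of $\partial K$. Let $T$ be the $G_\delta$ set of boundary points lying on no edge. All points of $T$ are extreme in $K$.

We first show that $C\in\mathbf\Pi^0_3$ implies $C\in\mathbf{C\Pi}_3$. Write $C=\bigcap_kF_k$ with $F_\sigma$ sets $F_k\subseteq K$. For each edge $e$, let $G_e=(K\setminus e)\cup(C\cap e)$. This is an $F_\sigma$ set, and it is convex because $e$ is a face. An extreme point of $K$ that lies in $\operatorname{conv}F_k$ lies in $F_k$. Considering in turn the points of $\operatorname{int}K$, of the edges, and of $T$, we obtain
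$$C=\bigcap_k\operatorname{conv}F_k\ \cap\ \bigcap_eG_e.$$
By Lemma 2.2, this set is in $\mathbf{C\Pi}_3$. In particular, the theorem holds when $\mathrm{br}(C)=2$.

For general $C$, the set $C\setminus T=\operatorname{int}K\cup\bigcup_e(C\cap e)$ is $F_\sigma$. For $B\subseteq\mathbb R^2$, put $\Phi(B)=(C\setminus T)\cup(T\cap B)$. A segment in $K$ either has its relative interior in $\operatorname{int}K$ or lies in an edge, so $\Phi(B)$ is convex. If $B$ is $\mathbf\Pi^0_3$, then so is $\Phi(B)$, and the first part gives $\Phi(B)\in\mathbf{C\Pi}_3$. Since $\Phi(C)=C$, Lemma 2.3 completes the proof. ∎

**Corollary 4.2 (Classification).** Let $\Gamma$ be one of the classes $\mathbf\Sigma^0_\xi$ or $\mathbf\Pi^0_\xi$. The convex ranks of the convex $\Gamma$ subsets of $\mathbb R^n$ are bounded below $\omega_1$ if and only if $n\le2$ or $\Gamma\in\{\mathbf\Sigma^0_1,\mathbf\Pi^0_1,\mathbf\Sigma^0_2\}$.

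*Proof.* The bounds follow from Lemma 2.2(1) and Theorem 4.1. Every other class contains the $G_\delta$ sets. For $n\ge3$, embed the sets of Theorem 3.3 affinely in $\mathbb R^n$. By Lemma 2.2(3), this does not lower their ranks. ∎

## 5. Convex Functions

Subsection 5.1 states the results for functions. Subsection 5.2 encodes a Borel set by a family of points and a family of lines. Subsection 5.3 turns these families into a convex function and proves the lower bound.

### 5.1 Convex Baire classes

**Definition 5.1 (Convex Baire Classes).** For a compact convex set $K\subseteq\mathbb R^n$, let $\mathcal C_0(K)$ be the set of continuous convex functions $K\to\mathbb R$. For $\xi>0$, let $\mathcal C_\xi(K)$ be the set of real-valued pointwise limits of sequences from $\bigcup_{\eta<\xi}\mathcal C_\eta(K)$.

The following facts are routine counterparts of Preiss's theorem and of Lemma 2.2(1). They are proved in Appendix B.

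**Proposition 5.2 (Generation of Functions).** Let $g:K\to\mathbb R$ be bounded and convex.

1. If $g$ is Borel, then $g\in\mathcal C_\xi(K)$ for some $\xi<\omega_1$.
2. If $g$ is of Baire class one, then $g\in\mathcal C_2(K)$.

Let $\Delta$ be the five-dimensional convex body of real symmetric positive semidefinite $3\times3$ matrices of trace one. Our aim is to prove that no bound exists from Baire class two on.

**Theorem 5.3 (Unbounded Convex Baire Class).** For every $\xi<\omega_1$, there is a set $W\subseteq\Delta$, the union of an $F_\sigma$ and a $G_\delta$ set, such that $\chi_W$ is convex but $\chi_W\notin\mathcal C_\xi(\Delta)$. In particular, $\chi_W$ is of Baire class two.

### 5.2 Points and lines

We identify $\ell=(a,b)\in\mathbb R^2$ with the line $v=au+b$. Certificates will be stored in abscissas $u$ and slopes $a$. To hide their product, we add a random mask whose distribution is almost unchanged by a shift of $au$. The idea of shifting a product measure by relatively small digits is familiar from Kakutani's theorem [5].

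**Lemma 5.4 (Masks).** There are a compact metrizable space $S$, a Borel probability measure $\mu$ on $S$, and continuous injections $\kappa:2^{\mathbb N}\to[0,\frac12]$ and $\lambda:2^{\mathbb N}\times S\to\mathbb R$ with the following properties. Whenever $u=1+\kappa(x)$ and $a=\kappa(x')$:

1. $\lambda(\theta,s)=au+\lambda(\theta',s')$ implies $\theta=\theta'$;
2. for all $\theta$ and all Borel $\varphi:\mathbb R\to[0,1]$,
$$\int\varphi(\lambda(\theta,s))\,d\mu(s)\le\tfrac14+\int\varphi(au+\lambda(\theta,s))\,d\mu(s).$$

*Proof.* Let $m_k=100^{5^k}$, so that $m_{k+1}=m_k^5$. Let $\mu$ be the uniform product measure on $S=\prod_k\{0,\ldots,m_k^3-1\}$. Define
$$\kappa(x)=\sum_kx_km_k^{-2},\qquad\lambda(\theta,s)=\sum_k(2\theta_km_k^3+s_k)\,m_k^{-4}.$$
A sum $\sum_kd_km_k^{-4}$ with integer digits $0\le d_k<4m_k^3$ determines its digits, because
$$\sum_{j>k}4m_j^{-1}\le8m_k^{-5}<m_k^{-4}.$$
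Hence $\kappa$ and $\lambda$ are injective.

Let $a_k$ and $u_k$ be the partial sums of $a$ and $u$ up to index $k$, with $a_{-1}=0$ and $u_{-1}=1$. The number
$$a_ku_k-a_{k-1}u_{k-1}=(a_k-a_{k-1})u_k+a_{k-1}(u_k-u_{k-1})$$
is an integer multiple of $m_k^{-4}$ and lies in $[0,2m_k^{-2}]$. Thus $au=\sum_kc_km_k^{-4}$ with integers $0\le c_k\le2m_k^2$.

*[Item 1.]* We have $s'_k+c_k<2m_k^3$. Comparing digits gives $2\theta_km_k^3+s_k=2\theta'_km_k^3+s'_k+c_k$, and so $\theta_k=\theta'_k$.

*[Item 2.]* Translation by $c=(c_k)$ is a measure-preserving bijection from $S'=\{s\in S:s+c\in S\}$ onto $S'+c$. Moreover, $\mu(S')\ge1-\sum_k2/m_k>\frac34$, and $\lambda(\theta,s+c)=au+\lambda(\theta,s)$ for $s\in S'$. Split the first integral over $S'+c$ and its complement. ∎

Now fix $\xi$ and a Borel set $B\subseteq2^{\mathbb N}$ that is not $\mathbf\Sigma^0_{2\xi+2}$. Let $w$ be given by Lemma 2.4 with $A_i=B$ for all $i$. Define a set of points and a set of lines by
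$$X=\{(1+\kappa(w(\theta)),\lambda(\theta,s)):\theta\in B,\ s\in S\},$$
$$Y=\{(\kappa(w(\theta)),\lambda(\theta,s)):\theta\notin B,\ s\in S\}.$$
By Lemma 5.4(1), *no point of $X$ lies on a line of $Y$*.

Both sets are $G_\delta$. Indeed, $Y$ is the image of the $G_\delta$ set $\{x\in\operatorname{ran}w:x_0=0\}\times S$ under $(x,s)\mapsto(\kappa(x),\lambda(\pi(x),s))$. This map is a continuous injection of a compact space, and therefore a closed embedding. The argument for $X$ is the same.

### 5.3 The lower bound

For a point $p=(u,v)$, let $\hat p=(1,u,v)^\top$ and $M_p=\hat p\hat p^\top$. For a line $\ell=(a,b)$, let $n_\ell=(b,a,-1)^\top$. Then $p$ lies on $\ell$ if and only if $M_pn_\ell=0$. Define $W=W_1\cup W_2$, where:

- $W_1$ consists of the rank-one matrices in $\Delta$ that are not of the form $M_p/\operatorname{tr}M_p$ with $p\in X$;
- $W_2$ consists of the rank-two matrices $M\in\Delta$ with $Mn_\ell=0$ for some $\ell\in Y$.

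Since no point of $X$ lies on a line of $Y$, we have
$$M\in\Delta,\quad\ell\in Y,\quad Mn_\ell=0\quad\Longrightarrow\quad M\in W.\tag{1}$$

**Lemma 5.5 (Convex Indicator).** The set $W_1$ is $F_\sigma$, the set $W_2$ is $G_\delta$, and $\chi_W$ is convex.

*Proof.* The rank-one matrices in $\Delta$ form a compact set, and $p\mapsto M_p/\operatorname{tr}M_p$ is a homeomorphism of $\mathbb R^2$ onto a relatively open part of it. So $W_1$ is $F_\sigma$. The rank-two matrices form a locally closed set, on which the kernel is a continuous map to the projective plane. The directions $n_\ell$ with $\ell\in Y$ form a $G_\delta$ subset of that plane. So $W_2$ is $G_\delta$.

For convexity, it suffices to show that $M=tM'+(1-t)M''\in W$, with $M',M''\in\Delta$ and $0<t<1$, implies $M',M''\in W$. Positive semidefiniteness gives $\ker M=\ker M'\cap\ker M''$. If $M\in W_1$, then $M'=M''=M$. If $M\in W_2$, apply (1). ∎

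The next lemma converts convexity into an inequality between incident points and lines.

**Lemma 5.6 (Incidence Inequality).** To each convex $h:\Delta\to\mathbb R$ one can assign functions $\alpha_h,\beta_h:\mathbb R^2\to[0,1]$ such that:

1. $\alpha_h(p)\le\beta_h(\ell)$ whenever $p=(u,v)$ lies on $\ell$ and $1\le u\le\frac32$;
2. the assignment preserves continuity and commutes with pointwise limits;
3. for $h=\chi_W$, we have $\alpha_h=1$ on $X$ and $\beta_h=0$ on $Y$.

*Proof.* For nonzero positive semidefinite $M$, put
$$h^*(M)=\operatorname{tr}M\cdot\big(1-h(M/\operatorname{tr}M)\big).$$
Since $1-h$ is concave, $h^*$ is positively homogeneous and superadditive.

For $\ell=(a,b)$, let $y=(1,0,b)^\top$ and $z=(0,1,a)^\top$, and set
$$N_0=yy^\top,\qquad N_1=zz^\top,\qquad N_2=N_0+N_1+(y+z)(y+z)^\top.$$
All three matrices annihilate $n_\ell$. With $\tau(t)=\max(0,\min(1,t))$, define
$$\alpha_h(p)=\tau(h^*(M_p)),\qquad\beta_h(\ell)=\tau\Big(2\sum_{i=0}^2|h^*(N_i)|\Big).$$
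Item 2 is immediate. Item 3 follows from $\operatorname{tr}M_p\ge1$ and (1).

For Item 1, we have $\hat p=y+uz$, and expanding gives
$$uN_2=M_p+(2u-1)N_0+u(2-u)N_1.$$
The coefficients $u$, $2u-1$ and $u(2-u)$ lie in $(0,2]$. Superadditivity therefore yields $h^*(M_p)\le2\sum_i|h^*(N_i)|$. ∎

*Proof of Theorem 5.3.* For convex Borel $h$, define the averages
$$P_h(\theta,x)=\int\alpha_h(1+\kappa(x),\lambda(\theta,s))\,d\mu(s),\qquad Q_h(\theta,x')=\int\beta_h(\kappa(x'),\lambda(\theta,s))\,d\mu(s).$$
Lemma 5.4(2), followed by Lemma 5.6(1), gives
$$P_h(\theta,x)\le Q_h(\theta,x')+\tfrac14\qquad\text{for all }\theta,x,x'.\tag{2}$$

We claim that, for every $\eta$ and every $h\in\mathcal C_\eta(\Delta)$, there is $F:2^{\mathbb N}\to[0,1]$ in $\mathcal B_{2\eta+1}$ with
$$P_h(\theta,x)\le F(\theta)\le Q_h(\theta,x')+\tfrac14\qquad\text{for all }\theta,x,x'.\tag{3}$$

If $\eta=0$, then $P_h$ is continuous on a compact space. Hence $F(\theta)=\max_xP_h(\theta,x)$ is continuous, and it satisfies (3) by (2).

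Otherwise, let $h=\lim_kh_k$ with $h_k\in\mathcal C_{\eta_k}(\Delta)$ and $\eta_k<\eta$. Let $F_k$ be the corresponding functions. By dominated convergence, $P_{h_k}\to P_h$ and $Q_{h_k}\to Q_h$ pointwise. So $F=\limsup_kF_k$ satisfies (3). Since $2\eta_k+1<2\eta$, each $\sup_{k\ge j}F_k$ is in $\mathcal B_{2\eta}$. Thus $F\in\mathcal B_{2\eta+1}$, which proves the claim.

Suppose now that $h=\chi_W$ belongs to $\mathcal C_\xi(\Delta)$, and take $x=x'=w(\theta)$ in (3). By Lemma 5.6(3), we get $F(\theta)=1$ for $\theta\in B$ and $F(\theta)\le\frac14$ for $\theta\notin B$. Hence $B=\{F>\frac12\}$ is $\mathbf\Sigma^0_{2\xi+2}$, contrary to its choice. Lemma 5.5 gives the remaining assertions. ∎

## 6. Conclusion

We determined exactly when the Borel class of a convex set bounds the length of its convex generation. It does so in the plane and for $F_\sigma$ sets, and it fails from $G_\delta$ sets in $\mathbb R^3$ on. The failure persists for separation from a circle and for generation with arbitrary convex unions.

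For bounded convex functions, we found the exact threshold in the Baire hierarchy, between classes one and two. Our example has dimension five, and we do not know whether that dimension can be lowered.

## Appendix A. Mathematical Notation

We write $\chi_A$ for the indicator of $A$. Arithmetic on ordinals is ordinal arithmetic. Thus $1+\xi=\xi$ for infinite $\xi$, and $2(\eta+1)=2\eta+2$.

The class $\mathcal B_0$ consists of the continuous real functions, and $\mathcal B_\xi$ of the pointwise limits of sequences from earlier classes. Each class is closed under finite maxima and minima.

We use the following standard facts from [6, §§13, 22, 24].

- For $\xi\ge1$, a real function on a Polish space is in $\mathcal B_\xi$ if and only if it is $\mathbf\Sigma^0_{\xi+1}$-measurable.
- On $2^{\mathbb N}$, each class $\mathbf\Sigma^0_\xi$ has a universal set and is not contained in $\mathbf\Pi^0_\xi$.
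- Every non-empty Borel subset of a Polish space is a continuous image of $\mathbb N^{\mathbb N}$.

## Appendix B. Proofs of Section 5

We prove Proposition 5.2. After rescaling, we may assume that $0\le g<1$.

*[Item 1.]* We adapt Preiss's separation argument [10], as presented in [6, §28.D]. Let $\mathcal C$ be the set of $[0,1]$-valued functions in $\bigcup_\xi\mathcal C_\xi(K)$. It is closed under finite maxima and sequential limits, and hence under countable suprema and upper limits.

Let $A=\{(x,r)\in K\times[0,1]:g(x)\le r\}$ and $N=(K\times[0,1])\setminus A$. If $N$ is empty, then $g=0$. Otherwise, choose continuous surjections $\varphi:\mathbb N^{\mathbb N}\to A$ and $\psi:\mathbb N^{\mathbb N}\to N$. For finite sequences $s$ and $t$, put
$$A_s=\varphi(\{\sigma:\sigma_i\le s_i\text{ for }i<|s|\}),\qquad N_t=\psi(\{\tau:\tau\text{ extends }t\}).$$
Say that $h\in\mathcal C$ *separates* $(s,t)$ if $h(x)\le r$ for all $(x,r)\in A_s$ and $h(x)\ge r$ for all $(x,r)\in N_t$. A function separating the pair of empty sequences equals $g$.

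The set $A_s$ is the increasing union of the sets $A_{si}$, and $N_t=\bigcup_jN_{tj}$. So, if $h_{ij}$ separates $(si,tj)$ for all $i$ and $j$, then $\sup_j\limsup_ih_{ij}$ separates $(s,t)$. Consequently, if $g\notin\mathcal C$, there are $\sigma,\tau\in\mathbb N^{\mathbb N}$ such that no pair $(\sigma|n,\tau|n)$ is separated.

The set $L=\varphi(\{\sigma':\sigma'\le\sigma\})$ is compact. The set
$$\operatorname{conv}\big(L\cup(K\times\{1\})\big)+\big(\{0\}\times[0,\infty)\big)$$
is closed, convex, and contained in the epigraph of $g$. It contains $(x_0,1)$ but not $(x_0,r_0)=\psi(\tau)$. Strict separation gives an affine function $e$ with $e(x)<r$ on $L\cup(K\times\{1\})$ and $e(x_0)>r_0$. By compactness and continuity, these inequalities extend to $A_{\sigma|n}$ and $N_{\tau|n}$, respectively, for large $n$. Then $\max(e,0)$ separates $(\sigma|n,\tau|n)$, a contradiction.

*[Item 2.]* The set $\{(x,r)\in K\times[0,1]:g(x)<r\}$ is convex and $F_\sigma$, and it contains $K\times\{1\}$. By Lemma 2.2(1), it is an increasing union of compact convex sets $E_k$, which we may take to contain $K\times\{1\}$. The functions $g_k(x)=\min\{r:(x,r)\in E_k\}$ are convex and lower semicontinuous, and they decrease to $g$. Each $g_k$ is the supremum of countably many affine functions, so it lies in $\mathcal C_1(K)$. Hence $g\in\mathcal C_2(K)$. ∎
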